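\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
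\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\Dl}{\operatorname{Des}_{\mathrm{L}}}
\newcommand{\Dr}{\operatorname{Des}_{\mathrm{R}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Categorical braid group actions and nested braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a simple simply-laced Lie algebra. Its braid group acts by Rickard complexes on the derived category of any categorical representation of $U_q(\fg)$. Halacheva, Licata, Losev and Yacobi showed that the half twist acts by a perverse equivalence, which is t-exact up to shift in the isotypic case.

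We determine all braids with these properties. A braid acts perversely on every categorical representation if and only if it is a product of powers of half twists along a decreasing chain of subdiagrams. It is t-exact up to shift on every isotypic categorification if and only if it is a power of the half twist.

Both classifications already hold on individual weight categories, as soon as the highest weight exceeds the highest root by a dominant weight. In type A we deduce a complete answer for every regular highest weight and every weight category.
\end{abstract}

\maketitle

\section{Introduction}

To a categorical representation of $\fsl_2$, Chuang and Rouquier attached a derived equivalence lifting the simple reflection, the Rickard complex \cite{CR}. It is rarely an equivalence of abelian categories, but it becomes one, up to shift, on each layer of a suitable filtration. They called equivalences of this kind perverse \cite{CRperv}. A perverse equivalence induces a bijection between simple objects, and so has combinatorial content which a general derived equivalence lacks.

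Let $\fg$ be a simple simply-laced Lie algebra with Dynkin diagram $I$, highest root $\theta$, Weyl group $W$ and braid group $B$. Let $\cC$ be a categorical representation of $U_q(\fg)$ over a field $\kk$. By a theorem of Cautis and Kamnitzer \cite{CK}, each $\beta\in B$ defines equivalences
\[
\Theta_\beta\bone_\mu:D^b(\cC_\mu)\to D^b(\cC_{w(\mu)}),
\]
where $w\in W$ is the image of $\beta$. Perverse equivalences are not closed under composition, so one can ask which $\Theta_\beta$ are perverse.

For $J\subseteq I$ let $w_J$ be the longest element of $W_J$, and let the half twist $\Delta_J\in B$ be its positive lift. Halacheva, Licata, Losev and Yacobi proved that $\Theta_{\Delta_I}\bone_\mu$ is t-exact up to shift when $\cC$ is isotypic, and perverse in general \cite[Theorems A and B]{HLLY}. Gossow and Yacobi extended perversity to the positive lifts of the separable elements of $W$, which are the products $w_{J_1}\cdots w_{J_r}$ with $J_1\supseteq\cdots\supseteq J_r$ \cite{GY}. These are sufficient conditions. Our first theorem gives a necessary and sufficient condition on the whole braid group.

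\begin{Definition}
A braid is \textbf{nested} if it equals $\Delta_{J_1}^{n_1}\cdots\Delta_{J_r}^{n_r}$ for some subdiagrams $I\supseteq J_1\supseteq\cdots\supseteq J_r$ and some $n_1,\dots,n_r\in\ZZ$.
\end{Definition}

We write $\cL(\la)$ for the minimal categorification of the irreducible representation $L(\la)$.

\begin{ThmA}[Theorems \ref{thm:nested} and \ref{thm:zigzag}]
For $\beta\in B$ the following are equivalent.
\begin{enumerate}
\item $\beta$ is nested.
\item $\Theta_\beta\bone_\mu$ is perverse for every categorical representation and every weight $\mu$.
\item $\Theta_\beta$ is perverse on the zero weight category of $\cL(\theta)$.
\end{enumerate}
\end{ThmA}

For nested $\beta$ we also read off the perversity function and the bijection of simple objects from the crystal. The implication (1)$\Rightarrow$(2) uses the strategy of \cite{GY}, and the main content is the converse. For this we adapt the Garside-theoretic argument by which Brav and Thomas proved faithfulness for spherical twists \cite{BT} (see also \cite{LQ}). They follow the projective modules of a zigzag algebra along a normal form. We follow a simple module instead, and find that it detects a maximal parabolic subgroup of $B$.

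Theorem A leaves room for further perverse braids on a particular $\cC$. We show that the set of such braids depends only on the irreducible constituents of the Grothendieck group (Proposition \ref{prop:reduce}). Our second theorem says that it can only shrink as the highest weight grows.

\begin{ThmB}[Theorem \ref{thm:deform}]
Let $\mu'$ and $\mu''$ be weights of $L(\la')$ and $L(\la'')$. If $\Theta_\beta$ is perverse (respectively t-exact up to shift) on $\cL(\la'+\la'')_{\mu'+\mu''}$, then it has the same property on $\cL(\la')_{\mu'}$.
\end{ThmB}

The proof deforms a cyclotomic KLR algebra to a sum of tensor products. Such splittings go back to Dipper and Mathas \cite{DM}, and were used for KLR algebras by Webster \cite{Web2}. Rose and Wedrich decomposed Rickard complexes of foams under a similar deformation \cite{RW}. We avoid computing differentials by using the rigidity of perverse equivalences. Combining Theorem B with the case of the adjoint representation, we can work on a single weight category.

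\begin{ThmC}[Theorem \ref{thm:main} and Proposition \ref{prop:sharp}]
Suppose that $\la-\theta$ is dominant, and let $\mu$ be a weight of $L(\la-\theta)$.
\begin{enumerate}
\item If $L(\la)$ is a constituent of $\cC$, then $\Theta_\beta$ is perverse on $\cC_\mu$ if and only if $\beta$ is nested.
\item If $\cC$ is isotypic of type $\la$, then $\Theta_\beta$ is t-exact up to shift on $\cC_\mu$ if and only if $\beta$ is a power of $\Delta_I$.
\end{enumerate}
In rank at least two, both statements fail on every other nonzero weight category of $\cL(\la)$.
\end{ThmC}

In rank at least two, every regular dominant $\la$ satisfies the hypothesis. For $\fsl_n$ and regular $\la$ we treat the remaining weights as well (Theorem \ref{thm:typeA}). In type $E_8$ we show that, on any categorification of a nontrivial representation, the positive lift of $w\in W$ is perverse exactly when $w$ is separable (Corollary \ref{cor:DE}).

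Some hypothesis on $\la$ is needed in Theorem C (Example \ref{ex:small}), and we do not classify the perverse braids on every $\cL(\la)$ with $\la-\theta$ not dominant. As in \cite{HLLY,GY}, $\fg$ is simply-laced throughout.

\section{Categorical representations of $U_q(\fg)$}

\subsection{Notation}
The generators of $B$ are denoted $\sigma_i$, and $\sigma_w$ is the positive lift of $w\in W$. For $J\subseteq I$ we have the subgroups $B_J$ and $W_J$, the root system $\Phi_J$ and the semisimple subalgebra $\fg_J$. This section and the next apply equally to $\fg_J$. We write $i\sim j$ for adjacent nodes, $\mu_i=\langle h_i,\mu\rangle$, and $\Dl(w),\Dr(w)\subseteq I$ for the left and right descent sets of $w$.

Categorical representations $\cC=\bigoplus_\mu\cC_\mu$, with Chevalley functors $\sE_i,\sF_i$, are as in \cite[Section 3.2]{HLLY}. The field $\kk$ is arbitrary. Each $\cC_\mu$ is the category of finite-dimensional graded modules over a finite-dimensional graded algebra, and almost all $\cC_\mu$ are zero. The \textbf{constituents} of $\cC$ are the irreducible summands of its Grothendieck group. We call $\cC$ simple or isotypic if this representation is so.

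The set of simple objects up to grading shift is $\Irr(\cC)$, and composition multiplicities are summed over all grading shifts. For a simple object $L$, let $\varepsilon_i(L)$ and $\varphi_i(L)$ be the largest $k$ with $\sE_i^kL\neq0$ and $\sF_i^kL\ne0$ respectively.

\subsection{Minimal categorifications}\label{sec:KLR}
Let $R(n)$ be the KLR algebra, with generators $e(\bi)$ for $\bi\in I^n$, dots $x_k$ and crossings $\tau_k$, as in \cite[Section 3]{KK}. For distinct non-adjacent $i,j$ the polynomial $Q_{ij}(u,v)$ is a nonzero constant. Since $I$ is a tree, we may rescale the generators so that $Q_{ij}$ is a nonzero multiple of $u-v$ when $i\sim j$.

Given monic polynomials $a_i$ of degree $\la_i$, the cyclotomic quotient of $R(n)$ is defined by the relations $a_{i_1}(x_1)e(\bi)=0$. It is finitely generated and projective over the base ring. Restriction $\sE_i$ and induction $\sF_i$ are given by bimodules which are projective on each side, and they define a $2$-representation compatible with base change \cite{KK,Rou2,Web}. We use this over $\kk$, and for homogeneous $a_i$ over $\kk[z]$ with $\deg z=2$.

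The choice $a_i=x^{\la_i}$ over $\kk$ gives the algebras $R^\la(n)$, whose graded modules form $\cL(\la)$. By the categorification theorem of \cite{KK,Web},
\begin{equation}\label{eq:dim}
\dim e(\bi)R^\la(n)e(\bj)=(f_{i_n}\cdots f_{i_1}v_\la,\;f_{j_n}\cdots f_{j_1}v_\la),
\end{equation}
where $(\cdot,\cdot)$ is the contravariant form on the $\fg$-module $L(\la)$ with $(v_\la,v_\la)=1$. The simple $R^\la(n)$-modules are absolutely simple, and their characters $(\dim e(\bi)L)_{\bi}$ are linearly independent \cite[Section 3.2]{KL}.

\subsection{The categorical braid group action}
Up to grading shifts, the terms of the Rickard complex $\Theta_i\bone_\mu$ are $\sE_i^{(a)}\sF_i^{(b)}\bone_\mu$ if $\mu_i\le0$, and $\sF_i^{(b)}\sE_i^{(a)}\bone_\mu$ if $\mu_i\ge0$, where $b-a=\mu_i$. As in \cite{CR}, we place the term containing $\sF_i^{(b)}$ in cohomological degree $-b$. Other conventions differ by a shift depending only on $i$ and $\mu$, which has no effect on Theorems A--C. With ours, $\Theta_i$ acts on the ungraded Grothendieck group by
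\begin{equation}\label{eq:reflection}
[\Theta_i]=\exp(-f_i)\exp(e_i)\exp(-f_i).
\end{equation}
Each $\Theta_i$ is a derived equivalence, inverse to its adjoint complex \cite[Theorem 6.4]{CR}, and the braid relations hold up to isomorphism \cite[Section 6]{CK}. Thus $\Theta_\beta$ is defined up to isomorphism for $\beta\in B$. We abbreviate $\Theta_{\sigma_w}$ to $\Theta_w$.

\section{Perverse equivalences}

\subsection{A numerical criterion}
Let $\cA,\cA'$ be categories of finite-dimensional modules over finite-dimensional algebras, and let $\sF:D^b(\cA)\to D^b(\cA')$ be an equivalence. We allow the graded case, in which functors commute with the grading shift and subcategories are stable under it. Consider filtrations by Serre subcategories
\[
0=\cA_{-1}\subseteq\cA_0\subseteq\cdots\subseteq\cA_r=\cA,\qquad
0=\cA'_{-1}\subseteq\cA'_0\subseteq\cdots\subseteq\cA'_r=\cA',
\]
and a function $p:\{0,\dots,r\}\to\ZZ$. Let $\cT_t$ and $\cT'_t$ consist of the complexes with cohomology in $\cA_t$ and $\cA'_t$.

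\begin{Definition}[\cite{CRperv}]
$\sF$ is \textbf{perverse} with respect to $(\cA_\bullet,\cA'_\bullet,p)$ if, for all $t$, we have $\sF(\cT_t)=\cT'_t$ and the functor $\sF[-p(t)]:\cT_t/\cT_{t-1}\to\cT'_t/\cT'_{t-1}$ is t-exact. It is perverse if this holds for some triple.
\end{Definition}

The next two lemmas are due to Chuang and Rouquier \cite{CRperv}. We recall the short proofs.

\begin{Lemma}\label{lem:simples}
$\sF$ is perverse with respect to $(\cA_\bullet,\cA'_\bullet,p)$ if and only if there is a bijection $\pi:\Irr(\cA)\to\Irr(\cA')$, matching the filtrations, with the following property. For each simple $L$ in $\cA_t\setminus\cA_{t-1}$, the only composition factor of $H^*(\sF L)$ outside $\cA'_{t-1}$ is one copy of $\pi(L)$, in degree $-p(t)$.
\end{Lemma}

\begin{proof}
The condition is necessary because an abelian equivalence $\cA_t/\cA_{t-1}\to\cA'_t/\cA'_{t-1}$ matches simple objects. Conversely, $\cT_t$ and $\cT'_t$ are generated by the simple objects they contain, so the condition gives $\sF(\cT_t)=\cT'_t$ by induction on $t$. The hearts of the quotients are generated under extensions by their simple objects, so $\sF[-p(t)]$ identifies them.
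\end{proof}

\begin{Lemma}\label{lem:rigid}
In the ungraded case, suppose that $\sF$ and $\sG$ are perverse with respect to the same triple and agree on Grothendieck groups. Then $\Psi=\sG\sF^{-1}$ is t-exact and fixes every simple object up to isomorphism.
\end{Lemma}

\begin{proof}
The functor $\Psi$ is perverse with respect to $(\cA'_\bullet,\cA'_\bullet,0)$. Truncation shows that $Y\in\cT'_t$ lies in $D^{\ge0}$ if and only if its image in $\cT'_t/\cT'_{t-1}$ lies in degrees $\geq 0$ and $\Hom(\cT'_{t-1}\cap D^{<0},Y)=0$. By induction on $t$ we get $\Psi(D^{\ge0})=D^{\ge0}$, so $\Psi$ is t-exact. It permutes the simple objects, and it is the identity on the Grothendieck group.
\end{proof}

To test perversity without knowing the filtrations, we attach to any equivalence $\sF$ the square matrix
\[
M_\sF(L',L)=\sum_k[H^{-k}(\sF L):L']\,y^k\in\NN[y,y^{-1}],\qquad L\in\Irr(\cA),\ L'\in\Irr(\cA').
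\]
Write $\per M_\sF$ for its permanent at $y=1$. Since $\sF$ is invertible on Grothendieck groups, $\per M_\sF\ge1$.

\begin{Proposition}\label{prop:per}
\leavevmode
\begin{enumerate}
\item $\sF$ is perverse if and only if $\per M_\sF=1$.
\item $\sF$ is t-exact up to shift if and only if $M_\sF$ is a power of $y$ times a permutation matrix.
\item For equivalences $\sF,\sG$ between nonzero categories, the Kronecker product $M_\sF\otimes M_\sG$ satisfies the condition in (1), or in (2), if and only if both factors do.
\end{enumerate}
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:simples}, $\sF$ is perverse if and only if the rows and columns of $M_\sF|_{y=1}$ can be ordered so as to make it unitriangular. Such a matrix has permanent $1$. Conversely, if the permanent is $1$, move its only nonzero term to the diagonal. The directed graph of nonzero off-diagonal entries has no cycle, since a cycle would give a second nonzero term. Ordering its vertices compatibly proves (1). Part (2) is Lemma \ref{lem:simples} for filtrations with one step.

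For (3), a Kronecker product of unitriangular matrices is unitriangular. In the other direction, $M_\sG|_{y=1}$ is entrywise at least some permutation matrix, so $\per(M_\sF\otimes M_\sG)\ge\per M_\sF$, and symmetrically. The claim about (2) holds because the nonzero entries of the product are exactly the products of nonzero entries.
\end{proof}

When $\sF$ is perverse, the nonzero term of the permanent records $\pi(L)$ and the shift $p(L)$ of each simple object. These are therefore independent of the triple. We combine them into the bijection $\hat\pi_\sF(L,m)=(\pi(L),m+p(L))$ from $\Irr(\cA)\times\ZZ$ to $\Irr(\cA')\times\ZZ$.

\subsection{Reduction to minimal categorifications}
We rely on the following results.

\begin{Theorem}[{\cite[Theorem 3.6, Corollary 6.7, Theorems 6.8 and 7.12]{HLLY}}]\label{thm:HLLY}
Let $\cC$ be a categorical representation.
\begin{enumerate}
\item $\cC$ has a finite filtration by Serre subrepresentations whose subquotients are simple categorifications.
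\item If $\cC$ is isotypic of type $\la$, then $\Theta_{\Delta_I}\bone_\mu[-\hgt(\mu-w_I\la)]$ is t-exact.
\item In general $\Theta_{\Delta_I}\bone_\mu$ is perverse for the isotypic filtration, with the shifts in (2). Its bijection is the Sch\"utzenberger involution $\xi_I$ of the crystal $\Irr(\cC)$.
\end{enumerate}
\end{Theorem}

For a single node, (3) is \cite[Proposition 8.4]{CRperv}. It says that $\Theta_i\bone_\mu$ is perverse with respect to
\begin{equation}\label{eq:sl2}
\cA_t=\{N:\sF_i^{t+1}N=0\},\qquad\cA'_t=\{N:\sE_i^{t+1}N=0\},\qquad p(t)=t.
\end{equation}

Let $M_\cC(\beta,\mu)$ be the matrix of $\Theta_\beta\bone_\mu$ on $\cC$, and write $M_\la(\beta,\mu)$ when $\cC=\cL(\la)$.

\begin{Proposition}\label{prop:reduce}
The matrix $M_\cC(\beta,\mu)$ is block triangular, with one diagonal block $M_\la(\beta,\mu)$ for each occurrence of a constituent $L(\la)$. In particular, $\Theta_\beta$ is perverse on $\cC_\mu$ if and only if it is perverse on $\cL(\la)_\mu$ for every constituent $L(\la)$.
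\end{Proposition}

\begin{proof}
The inclusion and quotient functors of the filtration in Theorem \ref{thm:HLLY}(1) are exact and commute with the Rickard complexes. So the matrix is block triangular, and its diagonal blocks are the matrices of the subquotients. The permanent is the product of the permanents of these blocks. It remains to prove $M_\cC=M_\la$ when $\cC$ is simple of type $\la$.

Let $L\in\cC_\la$ be simple. It is killed by all $\sE_i$ and has no endomorphisms of positive degree. By the universal property of minimal categorifications \cite[Section 5.1.2]{Rou}, \cite{Rou2}, there is a morphism of $2$-representations from the projective objects of $\cL(\la)$ to $\cC$ which sends the highest weight generator to $L$. Extend it to a right exact functor $\sR:\cL(\la)\to\cC$. This is again a morphism of $2$-representations, since the Chevalley functors are exact. It suffices to show that $\sR$ is exact and induces a bijection on simple objects.

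For $N\in\cC_\mu$, let $\sG(N)\in\cC_\la$ be the sum of all $\sE_{i_1}\cdots\sE_{i_n}N$ of weight $\la$, with its action of $R(n)$. The functor $\sG$ is exact. It kills no nonzero object, because $L(\la)$ is irreducible. Equivariance gives $\sG\sR(S)\cong S\otimes_\kk L$, naturally in $S$, with $R(n)$ acting through $S$. Hence $\sR$ is exact.

If $S$ is simple then it is absolutely simple, so $S\otimes L$ has no proper nonzero $R(n)$-stable subobject. Thus $\sR(S)$ is simple. The same formula shows that $\sR$ is injective on $\Irr(\cL(\la))$. Both sets of simple objects have $\dim L(\la)$ elements, so it is bijective.
\end{proof}

\subsection{Nested braids}
For $L\in\Irr(\cC)$, let $d_J(L)$ be the number of lowering operators needed to reach the lowest element in the $J$-component of the crystal containing $L$. Set
\[
\hat\xi_J(L,m)=(\xi_J(L),\,m+d_J(L)).
\]
By Theorem \ref{thm:HLLY}(3) for $\fg_J$, this is the bijection $\hat\pi$ of $\Theta_{\Delta_J}$.

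\begin{Theorem}\label{thm:nested}
Let $\beta=\Delta_{J_1}^{n_1}\cdots\Delta_{J_r}^{n_r}$ with $J_1\supseteq\cdots\supseteq J_r$. Then $\Theta_\beta$ is perverse on every weight category of every categorical representation, and $\hat\pi_{\Theta_\beta}=\hat\xi_{J_1}^{\,n_1}\cdots\hat\xi_{J_r}^{\,n_r}$.
\end{Theorem}

\begin{proof}
Write $\beta=\Delta_{J_1}^{n_1}\gamma$. By induction on $r$ the theorem holds for $\gamma$. Both braids lie in $B_{J_1}$, so we restrict to $\fg_{J_1}$ and apply Proposition \ref{prop:reduce}. By Theorem \ref{thm:HLLY}(2), each diagonal block for $\beta$ is obtained from the block for $\gamma$ by permuting rows and multiplying by a power of $y$, as prescribed by $\hat\xi_{J_1}^{\,n_1}$. A nonzero term in the permanent of a block triangular matrix uses only the diagonal blocks. Both claims now follow from Proposition \ref{prop:per}.
\end{proof}

\section{The adjoint representation}

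\subsection{Zigzag algebras}
The zigzag algebra $A_I$ has a basis consisting of idempotents $e_i$ in degree $0$, one arrow in each direction along every edge in degree $1$, and one loop at every node in degree $2$. A path of length two equals the loop if it is closed, and is zero otherwise. For $J\subseteq I$ put $e_J=\sum_{j\in J}e_j$ and $A_J=e_JA_Ie_J$. This is the product of the zigzag algebras of the components of $J$.

The category $\cL(\theta)_0$ is the category of graded $A_I$-modules, and
\begin{equation}\label{eq:twist}
\Theta_iY=\Cone(P_i\otimes_\kk e_iY\to Y),
\end{equation}
where $P_i$ is the projective module generated by $e_i$; see \cite{HK} and \cite[Example 8.2]{HLLY}. Applying this to each component, we obtain an action of $B_J$ on the bounded derived category of graded $A_J$-modules, given by the same formula. We fix $J$ and work in this category. Let $L_i$ be the head of $P_i$, and let $\langle1\rangle$ raise the internal degree by one.

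We call the sum of the cohomological and internal degrees the \textbf{level}, and put
\[
H_j^r(Y)=\bigoplus_{a+d=r}\big(e_jH^a(Y)\big)_d .
\]
For $Y\neq0$, let $\tp(Y)$ be the largest $r$ for which some $H_j^r(Y)$ is nonzero, and let
\[
S(Y)=\{j\in J:H_j^{\tp(Y)}(Y)\ne0\}.
\]

\begin{Lemma}\label{lem:rules}
Let $j,k\in J$ be distinct.
\begin{enumerate}
\item $H_j^{r+1}(\Theta_jY)\cong H_j^r(Y)$.
\item If $j\not\sim k$, then $H_j^r(\Theta_kY)\cong H_j^r(Y)$.
\item If $j\sim k$, there is an exact sequence $H_j^r(Y)\to H_j^r(\Theta_kY)\to H_k^r(Y)\to H_j^{r+1}(Y)$.
\item If $j\sim k$, then $H_j^r(\Theta_k\Theta_jY)\cong H_k^r(Y)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Multiply \eqref{eq:twist} by $e_j$. We have $e_jP_j=\kk\oplus\kk\langle2\rangle$, and the first summand cancels $e_jY$ in the cone. So $e_j\Theta_jY\cong e_jY\langle2\rangle[1]$, which gives (1). Parts (2) and (3) follow from $e_jP_k=0$ and $e_jP_k=\kk\langle1\rangle$ respectively.

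For (4), note that $\Theta_jP_k=\Cone(P_j\langle1\rangle\to P_k)$. The cohomology of $e_k\Theta_jP_k$ is spanned by $e_k$, and hence $\Theta_k\Theta_jP_k\cong P_j\langle1\rangle[1]$. Now use $(e_kH^aY)_d=\Hom(P_k\langle d\rangle[-a],Y)$, together with the fact that $\langle1\rangle[1]$ preserves levels.
\end{proof}

\subsection{Levels and descents}
The following lemma is a version, for an arbitrary object, of the key step in \cite{BT}.

\begin{Lemma}\label{lem:descent}
Let $Y\ne0$ and $1\ne w\in W_J$, and suppose that $\Dr(w)\subseteq S(Y)$. Then
\[
\tp(\Theta_wY)=\tp(Y)+1,\qquad S(\Theta_wY)=\Dl(w).
\]
\end{Lemma}

\begin{proof}
Put $m=\tp(Y)$. We first show that, for all $x\in W_J$ and $j\in J\setminus\Dl(x)$:
\begin{itemize}
\item[(a)] $H_j^r(\Theta_xY)=0$ for $r>m$;
\item[(b)] $H_j^m(\Theta_xY)\ne0$ if $\Dr(s_jx)\subseteq S(Y)$.
\end{itemize}
We use induction on $\ell(x)$. For $x=1$ both statements hold by definition. Otherwise choose $k\in\Dl(x)$, and write $x=uv$ with $u\in W_{\{j,k\}}$ and $v$ minimal in $W_{\{j,k\}}x$. Put $Z=\Theta_vY$. The inductive hypothesis applies to $(v,j)$ and $(v,k)$. Since $\Dl(u)=\{k\}$, there are three cases, which we treat with Lemma \ref{lem:rules}.
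\begin{itemize}
\item $j\not\sim k$ and $u=s_k$. Then $H_j^r(\Theta_xY)\cong H_j^r(Z)$, and $s_jx=s_k\cdot s_jv$.
\item $j\sim k$ and $u=s_ks_j$. Then $H_j^r(\Theta_xY)\cong H_k^r(Z)$, and $s_jx=s_ks_j\cdot s_kv$.
\item $j\sim k$ and $u=s_k$. By the exact sequence, $H_j^r(\Theta_xY)$ vanishes for $r>m$ and surjects onto $H_k^m(Z)$ for $r=m$. Here $s_jx=s_j\cdot s_kv$.
\end{itemize}
This gives (a) in each case. Lengths add in each factorisation of $s_jx$, so the right descents of the right-hand factor lie in $\Dr(s_jx)$. This gives (b).

Now consider $w$. If $j\notin\Dl(w)$, then $H_j^r(\Theta_wY)=0$ for $r>m$ by (a). If $j\in\Dl(w)$, then $H_j^{r+1}(\Theta_wY)\cong H_j^r(\Theta_{s_jw}Y)$. This is zero for $r>m$ by (a), and nonzero for $r=m$ by (b).
\end{proof}

\begin{Proposition}\label{prop:stab}
Let $\beta\in B_J$ and $Y\neq0$. If the cohomology of both $Y$ and $\Theta_\beta Y$ is concentrated in level $0$, then $\beta\in B_{J\setminus S(Y)}$.
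\end{Proposition}

\begin{proof}
Put $Y'=\Theta_\beta Y$, $S=S(Y)$ and $S'=S(Y')$. By \eqref{eq:twist}, the group $B_{J\setminus S}$ fixes $Y$ and the group $B_{J\setminus S'}$ fixes $Y'$. Every element of $B_J$ has the form $a^{-1}b$ with $a,b$ positive. Choose positive $a,b$ of least total length such that
\[
a^{-1}b\in B_{J\setminus S'}\,\beta\,B_{J\setminus S}.
\]
Then $\Theta_bY\cong\Theta_aY'$. By minimality, no generator divides both $a$ and $b$ on the left. Moreover $i\in S$ whenever $\sigma_i$ divides $b$ on the right, and likewise for $S'$ and $a$.

Among the factorisations $b=\sigma_{w_k}\cdots\sigma_{w_1}$ with all $w_t\ne1$, choose one which minimises $\sum_t t\,\ell(w_t)$. Then $\Dr(w_{t+1})\subseteq\Dl(w_t)$, since otherwise a letter could be moved from $w_{t+1}$ to $w_t$. Also $\Dr(w_1)\subseteq S$. Applying Lemma \ref{lem:descent} repeatedly, we get $\tp(\Theta_bY)=k$, and $S(\Theta_bY)=\Dl(w_k)$ if $k>0$.

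The same argument applies to $a$ and $Y'$, so $a$ has $k$ factors as well. If $k>0$, any $j\in S(\Theta_bY)=S(\Theta_aY')$ gives a common left divisor $\sigma_j$ of $a$ and $b$, a contradiction. Hence $a=b=1$. Then $Y\cong Y'$, so $S=S'$ and $\beta\in B_{J\setminus S}$.
\end{proof}

\begin{Theorem}\label{thm:zigzag}
\leavevmode
\begin{enumerate}
\item If $\beta\in B_J$ acts perversely on graded $A_J$-modules, then $\beta$ is nested, with all subdiagrams contained in $J$.
\item If $\Theta_\beta$ is t-exact up to shift on $\cL(\theta)_0$, then $\beta$ is a power of $\Delta_I$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:HLLY}(2), $\Theta_{\Delta_J}$ is t-exact up to shift on each block of $A_J$. So it sends each $L_i$ to a shifted simple module. This module has level $1$. Indeed $B_{J\setminus i}$ fixes $L_i$, so $\Theta_{\Delta_J}L_i\cong\Theta_wL_i$ for $w=w_Jw_{J\setminus i}$, and Lemma \ref{lem:descent} applies because $\Dr(w)=\{i\}$.

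(1) We use induction on $|J|$, the empty case being trivial. Take $L_i$ in the first nonzero step of the filtration. By Lemma \ref{lem:simples}, $\Theta_\beta L_i$ is a shifted simple module, say of level $n$. Put $\gamma=\Delta_J^{-n}\beta$. Then $\Theta_\gamma L_i$ has level $0$, so $\gamma\in B_{J\setminus i}$ by Proposition \ref{prop:stab}.

At $y=1$ the matrices of $\Theta_\gamma$ and $\Theta_\beta$ differ by a permutation of rows, so $\per M_{\Theta_\gamma}=1$. The exact functor $N\mapsto e_{J\setminus i}N$ commutes with $\Theta_j$ for $j\ne i$. It kills $L_i$ and sends the other simple modules to the simple $A_{J\setminus i}$-modules. So the matrix of $\gamma$ for $A_{J\setminus i}$ is obtained from $M_{\Theta_\gamma}$ by deleting row and column $i$. As $\Theta_\gamma L_i\cong L_i$, its permanent is again $1$. By induction $\gamma$ is nested inside $J\setminus i$, and hence $\beta=\Delta_J^n\gamma$ is nested inside $J$.

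(2) Take $J=I$. We have $\Theta_\beta L_i\cong L_{\pi(i)}\langle d_i\rangle[c]$ with $c$ independent of $i$. For $i\ne j$, the group $\operatorname{Ext}^1(L_i,L_j\langle d\rangle)$ is nonzero exactly when $i\sim j$ and $d=1$. Hence $d_i=d_j$ for $i\sim j$. Since $I$ is connected, all $\Theta_\beta L_i$ have the same level $n$. Proposition \ref{prop:stab}, applied to $\Delta_I^{-n}\beta$ and $Y=\bigoplus_iL_i$, gives $\beta=\Delta_I^n$.
\end{proof}

Together with Theorem \ref{thm:nested}, this proves Theorem A.

\section{Deforming the highest weight}

Fix dominant weights $\la',\la''$ and put $\la=\la'+\la''$. In this section we forget gradings. This does not change the matrices $M_\la(\beta,\mu)$, because each simple module over a finite-dimensional graded algebra has a grading, unique up to shift.

Let $O=\kk[[z]]$ and $K=\kk((z))$. Let $R_O(n)$ be the cyclotomic KLR algebra over $O$ for the polynomials
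\[
a_i(x)=x^{\la'_i}(x-z)^{\la''_i}.
\]
By Section \ref{sec:KLR} it is $O$-free of finite rank, with special fibre $R^\la(n)$. Denote its generic fibre by $R_K(n)$, and the category of finite-dimensional $\bigoplus_nR_K(n)$-modules by $\cL_K$.

The Rickard complexes and their adjoints are defined over $O$, as bounded complexes of bimodules projective on each side. The units and counits are maps of bounded complexes of finite free $O$-modules, and they are quasi-isomorphisms modulo $z$. By Nakayama's lemma they are quasi-isomorphisms. So a word for $\beta$, which we fix, defines a derived equivalence $\Theta^O_\beta$ with special fibre $\Theta_\beta$ and generic fibre $\Theta_\beta^K$.

\subsection{Perversity on the generic fibre}
Let $\cA$ be a Serre subcategory of $\cL(\la)_\mu$. It consists of the modules killed by some idempotent. Lift this idempotent to $O$, and let $\cA^K\subseteq(\cL_K)_\mu$ consist of the modules killed by the lift. If $V_O$ is a stable lattice in $V\in(\cL_K)_\mu$, then $V\in\cA^K$ if and only if $V_O/zV_O\in\cA$.

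\begin{Lemma}\label{lem:generic}
If $\Theta_\beta\bone_\mu$ is perverse with respect to $(\cA_\bullet,\cA'_\bullet,p)$, then $\Theta^K_\beta\bone_\mu$ is perverse with respect to $(\cA^K_\bullet,\cA'^K_\bullet,p)$. In particular, $\Theta_i^K\bone_\mu$ is perverse with respect to the triple \eqref{eq:sl2}, formed in $\cL_K$.
\end{Lemma}

\begin{proof}
Let $V\in\cA_t^K$ and choose a stable lattice $V_O$. For any idempotent $e$, the complex $e\Theta^O_\beta V_O$ consists of finite free $O$-modules. Therefore
\[
\dim_K eH^k(\Theta_\beta^KV)\le\dim_\kk eH^k\big(\Theta_\beta(V_O/zV_O)\big).
\]
Taking the idempotents which define $\cA'_t$ and $\cA'_{t-1}$, we see that $H^k(\Theta^K_\beta V)$ lies in $\cA'^K_t$ for all $k$, and in $\cA'^K_{t-1}$ for $k\ne-p(t)$. The same argument applies to the inverse functor, and the first claim follows.

For the second, $\sF_i^{t+1}V_O$ is $O$-free. So $\sF_i^{t+1}$ kills $V$ if and only if it kills $V_O/zV_O$, and likewise for $\sE_i^{t+1}$.
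\end{proof}

\subsection{Splitting the generic fibre}

\begin{Lemma}\label{lem:split}
The algebra $R_K(n)$ is Morita equivalent to $\bigoplus_{m}K\otimes R^{\la'}(m)\otimes R^{\la''}(n-m)$. The induced map from the complexified Grothendieck group of $\cL_K$ to $L(\la')\otimes L(\la'')$ is an isomorphism of $\fg$-modules.
\end{Lemma}

\begin{proof}
Define the usual intertwiners by $\phi_ke(\bi)=\tau_ke(\bi)$ if $i_k\ne i_{k+1}$, and $\phi_ke(\bi)=(\tau_kx_k-x_k\tau_k)e(\bi)$ otherwise. They satisfy
\[
\phi_kx_l=x_{s_k(l)}\phi_k,\qquad\phi_ke(\bi)=e(s_k\bi)\phi_k,
\]
and $\phi_k^2e(\bi)$ is a nonzero scalar multiple of $e(\bi)$ or of $(x_k-x_{k+1})e(\bi)$. So $\phi_k$ is invertible on each simultaneous generalised eigenspace of the dots on which $x_k$ and $x_{k+1}$ have different eigenvalues.

In particular, the first occurrence of any eigenvalue can be moved to position $1$. By the cyclotomic relation, all eigenvalues therefore lie in $\{0,z\}$. Let $e(\bi,\ba)$, for $\ba\in\{0,z\}^n$, be the resulting idempotents. Then $e(\bi,\ba)$ is equivalent to $e(s_k\bi,s_k\ba)$ whenever $a_k\ne a_{k+1}$.

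Put $\epsilon_m=\sum_{\bi}e(\bi,(0^m,z^{n-m}))$. Symmetric polynomials in the dots are central, so different values of $m$ belong to different blocks. Hence
\begin{equation}\label{eq:matrix}
R_K(n)\cong\bigoplus_m\operatorname{Mat}_{\binom nm}\big(\epsilon_mR_K(n)\epsilon_m\big).
\end{equation}
The idempotent $\epsilon_m$ is an $S_m\times S_{n-m}$-invariant polynomial in the dots. It therefore commutes with $R(m)\otimes R(n-m)$, and we obtain a homomorphism
\[
K\otimes R(m)\otimes R(n-m)\to\epsilon_mR_K(n)\epsilon_m.
\]

This map is surjective. Indeed, the target is spanned by the elements $\epsilon_m\tau_w\epsilon_m$, $w\in S_n$, multiplied by polynomials in the dots. If $w\notin S_m\times S_{n-m}$, choose $k\le m$ with $w(k)>m$. Then $x_{w(k)}^N\tau_w-\tau_wx_k^N$ involves only shorter permutations. For large $N$ we have $x_k^N\epsilon_m=0$, while $x_{w(k)}\epsilon_m$ is invertible in $K[x_{w(k)}]\epsilon_m$. So $\epsilon_m\tau_w\epsilon_m$ is a combination of shorter terms, and surjectivity follows by induction on $\ell(w)$.

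The KLR relations are unchanged when all dots are translated by $z$, so we may use $x_k-z$ as the dots of the second factor. On $\epsilon_me(\bi)$ the cyclotomic relation gives $x_1^{\la'_{i_1}}=0$ if $m>0$. After moving position $m+1$ to position $1$, it gives $(x_{m+1}-z)^{\la''_{i_{m+1}}}=0$ if $m<n$. We obtain surjections
\[
K\otimes R^{\la'}(m)\otimes R^{\la''}(n-m)\to\epsilon_mR_K(n)\epsilon_m.
\]
To compare dimensions, put $f=\sum_if_i$. By freeness and \eqref{eq:dim}, $\dim R_K(n)=(f^nv_\la,f^nv_\la)$. Computing this with $v_\la=v_{\la'}\otimes v_{\la''}$ gives
\[
\dim R_K(n)=\sum_m\binom nm^2\dim R^{\la'}(m)\,\dim R^{\la''}(n-m).
\]
By \eqref{eq:matrix}, the surjections are isomorphisms.

If $N$ corresponds to $K\otimes N'\otimes N''$, then
\[
\dim e(\bi,\ba)N=\dim e(\bi')N'\cdot\dim e(\bi'')N'',
\]
where $\bi'$ and $\bi''$ are the subwords of $\bi$ in the positions with eigenvalue $0$ and $z$. By linear independence of characters, the numbers $\dim e(\bi,\ba)N$ determine the class of a module. The functor $\sE_i$ removes a final letter $i$, which belongs either to $\bi'$ or to $\bi''$. Hence $[\sE_i]=e_i\otimes1+1\otimes e_i$. Finally, an $\fsl_2$-triple on a finite-dimensional space is determined by its members $e$ and $h$. So $[\sF_i]=f_i\otimes1+1\otimes f_i$.
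\end{proof}

We use Lemma \ref{lem:split} to write the simple objects of $\cL_K$ as $L'\boxtimes L''$. Tensoring the complexes of bimodules for $\cL(\la')$ and $\cL(\la'')$ gives a second derived equivalence $\Theta_\beta\boxtimes\Theta_\beta$ of $\cL_K$.

\begin{Proposition}\label{prop:kronecker}
The matrix of $\Theta_\beta^K\bone_\mu$ is $\bigoplus_{\mu'+\mu''=\mu}M_{\la'}(\beta,\mu')\otimes M_{\la''}(\beta,\mu'')$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:split}, $\varphi_i(L'\boxtimes L'')=\varphi_i(L')+\varphi_i(L'')$, and likewise for $\varepsilon_i$. By \eqref{eq:sl2}, the cohomology of $\Theta_iL'$ has one composition factor with $\varepsilon_i=\varphi_i(L')$, in degree $-\varphi_i(L')$, and all its other factors have smaller $\varepsilon_i$. The same holds for $L''$. The K\"unneth formula and Lemma \ref{lem:simples} now show that $\Theta_i\boxtimes\Theta_i$ is perverse with respect to the triple \eqref{eq:sl2} in $\cL_K$.

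By Lemma \ref{lem:generic}, $\Theta_i^K$ is perverse with respect to the same triple. The two functors agree on Grothendieck groups, because the operator \eqref{eq:reflection} acts diagonally on a tensor product. Their inverses likewise share a triple and agree on Grothendieck groups.

We claim that $\Theta_\beta^K\cong\Psi\circ(\Theta_\beta\boxtimes\Theta_\beta)$ for a t-exact autoequivalence $\Psi$ which fixes all simple objects. Suppose that this holds for some word. Then $(\Theta_i^K)^{\pm1}\Psi$ and $(\Theta_i\boxtimes\Theta_i)^{\pm1}$ satisfy the hypotheses of Lemma \ref{lem:rigid}. So the claim holds for the word with $\sigma_i^{\pm1}$ added on the left, and hence for all words. Composing with $\Psi$ does not change the matrix, and the K\"unneth formula finishes the proof.
\end{proof}

\begin{Theorem}\label{thm:deform}
Let $\mu',\mu''$ be weights of $L(\la'),L(\la'')$. If $\Theta_\beta$ is perverse (respectively t-exact up to shift) on $\cL(\la)_{\mu'+\mu''}$, then it has the same property on $\cL(\la')_{\mu'}$.
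\end{Theorem}

\begin{proof}
Being t-exact up to shift means being perverse for filtrations with one step. So by Lemma \ref{lem:generic} either property passes to $\Theta_\beta^K\bone_{\mu'+\mu''}$. By Proposition \ref{prop:kronecker}, the matrix of this functor has $M_{\la'}(\beta,\mu')\otimes M_{\la''}(\beta,\mu'')$ as a direct summand. Now apply Proposition \ref{prop:per}.
\end{proof}

\section{On t-exactness and perversity of $\Theta_\beta$}

\subsection{A single weight category}

\begin{Theorem}\label{thm:main}
Suppose that $\la-\theta$ is dominant, that $\mu$ is a weight of $L(\la-\theta)$, and that $L(\la)$ is a constituent of $\cC$. Then $\Theta_\beta$ is perverse on $\cC_\mu$ if and only if $\beta$ is nested. If $\cC$ is isotypic, then $\Theta_\beta$ is t-exact up to shift on $\cC_\mu$ if and only if $\beta$ is a power of $\Delta_I$.
\end{Theorem}

\begin{proof}
The conditions are sufficient by Theorems \ref{thm:nested} and \ref{thm:HLLY}(2). Conversely, by Propositions \ref{prop:per} and \ref{prop:reduce}, either property passes from $\cC_\mu$ to $\cL(\la)_\mu$. By Theorem \ref{thm:deform} with $(\la',\mu')=(\theta,0)$ and $(\la'',\mu'')=(\la-\theta,\mu)$, it passes to $\cL(\theta)_0$. Now apply Theorem \ref{thm:zigzag}.
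\end{proof}

\begin{Corollary}\label{cor:sep}
For $\cC$ and $\mu$ as in Theorem \ref{thm:main} and $w\in W$, the following are equivalent: $w$ is separable; $\Theta_w$ is perverse on $\cC_\mu$; some braid with image $w$ is perverse on $\cC_\mu$.
\end{Corollary}

\begin{proof}
The image of a nested braid is separable, so we only need to check that $\sigma_w$ is nested when $w$ is separable. Let $\beta\mapsto\bar\beta$ be the automorphism of $B$ which inverts each generator. If $w=w_Jv$ with $v\in W_J$, then $\sigma_w\sigma_{v^{-1}}=\Delta_J$, so $\sigma_w=\Delta_J\bar\sigma_v$. Since $\bar\Delta_J=\Delta_J^{-1}$, the positive lift of $w_{J_1}w_{J_2}w_{J_3}\cdots$ is $\Delta_{J_1}\Delta_{J_2}^{-1}\Delta_{J_3}\cdots$.
\end{proof}

\subsection{The remaining weights}

\begin{Lemma}\label{lem:wall}
Suppose that $\mu$ is a weight of $L(\la)$ and $\mu+\alpha_i$ is not. On $\cL(\la)$, the functors $\Theta_i\bone_\mu$ and $\Theta_i\bone_{s_i\mu}$ are t-exact and mutually inverse, up to cohomological and grading shifts.
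\end{Lemma}

\begin{proof}
We have $\mu_i\geq0$, and the two complexes each have a single nonzero term, $\sF_i^{(\mu_i)}$ and $\sE_i^{(\mu_i)}$ respectively. These equivalences are adjoint up to a grading shift.
\end{proof}

Let $\mu^+$ denote the dominant weight in $W\mu$. When $\la-\theta$ is dominant, a weight $\mu$ of $L(\la)$ is a weight of $L(\la-\theta)$ exactly when $\mu^++\theta\preceq\la$. So the next result completes the proof of Theorem C.

\begin{Proposition}\label{prop:sharp}
Let $|I|\ge2$, and let $\mu$ be a weight of $L(\la)$ with $\mu^++\theta\not\preceq\la$. Then some braid which is not nested acts as the identity on $D^b(\cL(\la)_\mu)$.
\end{Proposition}

\begin{proof}
Since $\theta$ is conjugate to a simple root, there are $w\in W$ and $i\in I$ such that $w\mu+\alpha_i$ is not a weight. By Lemma \ref{lem:wall}, $\Theta_i^2\bone_{w\mu}$ is a shift. For $j\sim i$, the commutator $c=[\sigma_i^2,\sigma_j^2]$ therefore acts trivially in weight $w\mu$. So $\beta=\sigma_w^{-1}c\,\sigma_w$ acts trivially in weight $\mu$. We have $c\ne1$, because no braid move applies to the word $\sigma_i^2\sigma_j^2$ and the positive monoid embeds in $B$.

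For a root $\alpha$ and a word $\sigma_{i_m}^{\eta_m}\cdots\sigma_{i_1}^{\eta_1}$ with $\eta_k=\pm1$, let $\ell_\alpha$ be the sum of those $\eta_k$ for which $s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}=\pm\alpha$. This signed count of wall crossings depends only on the braid, and is additive on pure braids. As $\beta$ is a commutator of pure braids, $\ell_\alpha(\beta)=0$ for all $\alpha$.

On the other hand, a nontrivial nested braid can be written with $n_1\ne0$ and $J_1\supsetneq J_2$, where $J_2$ may be empty. Then $\ell_\alpha=n_1$ for $\alpha\in\Phi_{J_1}\setminus\Phi_{J_2}$. So $\beta$ is not nested.
\end{proof}

Weights on the boundary of the weight polytope can be handled by passing to a subdiagram. Let $W^J$ be the set of minimal length representatives of $W/W_J$. For $u\in W^J$ and $i\in I$, Deodhar's lemma says that either $s_iu\in W^J$, or $s_iu=us_j$ for some $j\in J$.

Given $u\in W^J$ and a word for $\beta$, read the letters $\sigma_i^{\pm1}$ from right to left. In the first case delete the letter and replace $u$ by $s_iu$. In the second case replace the letter by $\sigma_j^{\pm1}$ and keep $u$. This produces a braid $\beta|_u\in B_J$ and a final element $u'\in W^J$.

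\begin{Lemma}\label{lem:face}
Let $\mu$ be a weight of $L(\la)$ with $\la-\mu\in\ZZ\Phi_J$, and let $u\in W^J$. Then $\Theta_\beta$ is perverse (respectively t-exact up to shift) on $\cL(\la)_{u\mu}$ if and only if $\Theta_{\beta|_u}$ has that property in weight $\mu$ on the minimal categorification of $\fg_J$ with highest weight $\la|_J$.
\end{Lemma}

\begin{proof}
For such $\mu$, the cyclotomic KLR algebras for $\fg$ and $\fg_J$ coincide. The condition on $\mu$ is preserved by $W_J$.

Suppose that $x<s_ix$ both lie in $W^J$. Then $x^{-1}\alpha_i$ is a positive root outside $\Phi_J$, so $x\mu+\alpha_i$ is not a weight. By Lemma \ref{lem:wall} and induction on length, $\Theta_u\bone_\mu$ is t-exact up to shift for every $u\in W^J$. The same lemma gives $\Theta_i^{\pm1}\Theta_u\bone_\mu\cong\Theta_{s_iu}\bone_\mu$ up to shifts whenever $s_iu\in W^J$.

If instead $s_iu=us_j$, then $\sigma_i^{\pm1}\sigma_u=\sigma_u\sigma_j^{\pm1}$. Altogether $\Theta_\beta\Theta_u\bone_\mu\cong\Theta_{u'}\Theta_{\beta|_u}\bone_\mu$ up to shifts, and the lemma follows.
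\end{proof}

\section{Examples and Applications}

\subsection{Examples}

\begin{Example}
The graded principal block $\cO_0$ for $\fsl_n$ is the zero weight category in a categorification of the $n$-th tensor power of the standard representation, and the Rickard complexes act on it as shuffling functors \cite[Example 8.3]{HLLY}. The adjoint representation is a constituent. By Theorem \ref{thm:main}, a composition of derived shuffling functors and their inverses is perverse exactly when its braid is nested.
\end{Example}

\begin{Example}\label{ex:small}
Suppose that all weight spaces of $L(\la)$ are one-dimensional. Then each $\Theta_i\bone_\mu$ on $\cL(\la)$ is perverse with a $1\times1$ matrix, so every braid is t-exact up to shift. For $\fsl_3$ this covers all $\la$ with $\la-\theta$ not dominant. Thus a braid is perverse on all weight categories of a categorical representation of $\fsl_3$ if and only if it is nested or no constituent has regular highest weight.

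In higher rank there are further exceptions. For a rectangular partition $\la$ of $n$, the long cycle is t-exact up to shift on $\cL(\la)_0$ \cite[Section 8.2]{HLLY}.
\end{Example}

\subsection{Regular highest weights in type A}
Let $\fg=\fsl_n$ and let $\mu$ be a weight of $L(\la)$. Let $J$ be the set of nodes whose simple roots occur in $\la-\mu^+$, and write $\mu=uv\mu^+$ with $u\in W^J$ and $v\in W_J$. The orbits of $W_J$ cut $\{1,\dots,n\}$ into intervals, and we call their images under $u$ the \textbf{clusters} of $\mu$. For each cluster, the strands of $\beta$ which start there form a sub-braid.

\begin{Theorem}\label{thm:typeA}
Let $\cC$ be an isotypic categorification of $U_q(\fsl_n)$ with regular highest weight $\la$, and let $\mu$ be any weight of $L(\la)$. Then $\Theta_\beta$ is perverse on $\cC_\mu$ if and only if the sub-braid on every cluster is nested. It is t-exact up to shift if and only if each of these sub-braids is a power of the half twist.
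\end{Theorem}

\begin{proof}
By Proposition \ref{prop:reduce} we may take $\cC=\cL(\la)$. The procedure defining $\beta|_u$ deletes exactly the crossings between strands from different clusters. So the components of $\beta|_u$ are the sub-braids in the statement. By Lemma \ref{lem:face} we may replace $(\fg,\mu,\beta)$ by $(\fg_J,v\mu^+,\beta|_u)$.

The external tensor product of the minimal categorifications for the components of $J$ is a simple categorification. By Proposition \ref{prop:reduce}, our matrix is therefore a Kronecker product over these components. By Proposition \ref{prop:per}(3) we may treat each component separately, that is, assume $J=I$.

In rank one every braid is a power of the half twist, and Theorem \ref{thm:HLLY}(2) applies. In higher rank $\la-\theta$ is dominant, as $\la$ is regular. Moreover $\theta$ is the sum of the simple roots, so $\mu^+\preceq\la-\theta$. Theorem \ref{thm:main} now applies.
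\end{proof}

\subsection{Weyl group elements in types D and E}
For positive lifts of Weyl group elements we can weaken the hypothesis on $\la$ by using all weight categories at once.

\begin{Corollary}\label{cor:DE}
Let $\fg$ be of type D or E, and suppose that $\cC$ has a constituent $L(\la)$ with $\la_i>0$ for some non-minuscule node $i$. Then $\Theta_w$ is perverse on all weight categories of $\cC$ if and only if $w$ is separable. In type $E_8$ this applies whenever $\cC$ has a nontrivial constituent.
\end{Corollary}

\begin{proof}
If $w$ is separable then $\sigma_w$ is nested, by the proof of Corollary \ref{cor:sep}. Conversely, suppose that $\Theta_w$ is perverse on all weight categories. By Proposition \ref{prop:reduce} and Theorem \ref{thm:deform}, the same holds on $\cL(\varpi_i)$, where $\varpi_i$ is the fundamental weight.

There is a subdiagram $J$ of type D or E such that $\varpi_i|_J$ is the highest root $\theta_J$. If $i$ is not a leaf, take $J$ of type D with $i$ as its second node. If $i$ is a leaf, then $\fg$ has type E and $i=2$, $1$ or $8$ in Bourbaki's numbering. In these cases take $J=E_6$, $E_7$ or $E_8$ respectively.

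Let $u\in W^J$. By Lemma \ref{lem:face} with $\mu=\varpi_i-\theta_J$ and by Theorem \ref{thm:zigzag}, the braid $\sigma_w|_u$ is nested. So its image $v\in W_J$ is separable. Since $wu=u'v$, a root $\alpha\in\Phi_J^+$ is an inversion of $v$ if and only if $u\alpha$ is an inversion of $w$.

By a theorem of Gaetz and Gao \cite[Theorem 5.3]{GG}, an element of a simply-laced Weyl group is separable if and only if its inversion set does not restrict to that of $2413$ or $3142$ on any parabolic subsystem of type $A_3$. Thus $w$ has no such pattern inside any $u\Phi_J$. Every parabolic subsystem of type $A_3$ is conjugate to a standard one. Sliding it along a subdiagram of type A, we can conjugate it into the $D_4$ subdiagram, which $J$ contains. So it lies in some $u\Phi_J$, and $w$ is separable.
\end{proof}

\begin{thebibliography}{HLLY}

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011).

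\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. \textbf{148} (2012).

\bibitem[CR1]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\fsl_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem[CR2]{CRperv} J.~Chuang and R.~Rouquier, \emph{Perverse equivalences}, preprint, 2017.

\bibitem[DM]{DM} R.~Dipper and A.~Mathas, \emph{Morita equivalences of Ariki--Koike algebras}, Math. Z. \textbf{240} (2002).

\bibitem[GG]{GG} C.~Gaetz and Y.~Gao, \emph{Separable elements in Weyl groups}, Adv. in Appl. Math. \textbf{113} (2020), arXiv:1905.09331.

\bibitem[GY]{GY} F.~Gossow and O.~Yacobi, \emph{On the action of the Weyl group on canonical bases}, arXiv:2306.08857.

\bibitem[HLLY]{HLLY} I.~Halacheva, A.~Licata, I.~Losev and O.~Yacobi, \emph{Categorical braid group actions and cactus groups}, Adv. Math. \textbf{429} (2023), arXiv:2101.05931.

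\bibitem[HK]{HK} R.~S.~Huerfano and M.~Khovanov, \emph{A category for the adjoint representation}, J. Algebra \textbf{246} (2001).

\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012), arXiv:1102.4677.

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem[LQ]{LQ} A.~Licata and H.~Queffelec, \emph{Braid groups of type ADE, Garside monoids, and the categorified root lattice}, arXiv:1703.06011.

\bibitem[RW]{RW} D.~Rose and P.~Wedrich, \emph{Deformations of colored $\fsl_N$ link homologies via foams}, Geom. Topol. \textbf{20} (2016).

\bibitem[R1]{Rou} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem[R2]{Rou2} R.~Rouquier, \emph{Quiver Hecke algebras and 2-Lie algebras}, Algebra Colloq. \textbf{19} (2012).

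\bibitem[W1]{Web} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017).

\bibitem[W2]{Web2} B.~Webster, \emph{Unfurling Khovanov--Lauda--Rouquier algebras}, arXiv:1603.06311.

\end{thebibliography}

\end{document}
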